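\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Fo}{\mathrm{Fo}}
\newcommand{\Gz}{\mathrm{Gz}}
\newcommand{\cin}{c^{\mathrm{in}}}
\newcommand{\sumin}{\sum_{\mathrm{in}}}
\newcommand{\sumout}{\sum_{\mathrm{out}}}

\title[3D-1D transport at arbitrary P\'eclet number]{The modelling error in 3D-1D solute transport networks at arbitrary P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coupled 3D-1D models of solute transport are derived by supposing that every vessel is well mixed across its section. They are then applied to large networks in which the flow is too fast for this to be true. We prove a bound on their relative modelling error with a constant that is independent of the speed of the through-flow and of the number of vessels. The vessels may be curved, annular and pulsating, and they meet in triple junctions of general shape. The bound is small for slender vessels with small Biot number, under a single condition on the flow rates: vessels leading from a confluence to a bifurcation must have a small Graetz number. For arterial trees that drain into venous trees, the P\'eclet number is therefore unrestricted. An explicit example shows that the condition cannot be dropped, and that the exponential dependence of our bound on the Graetz number is sharp.
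\end{abstract}

\maketitle

\section{Introduction}

Nutrients, drugs and waste products travel through the body in networks of thin vessels, and pass through the vessel walls to and from the tissue. Since these networks are too large to resolve, simulations commonly replace each vessel by its centerline and keep only the tissue three-dimensional. Transport along the vessels is usually dominated by convection. Even in the slowly flowing perivascular spaces of the brain, P\'eclet numbers of order $10^3$ have been reported~\cite{Mestre}. In a large artery, a molecule can pass through the whole vessel without diffusing across it. Whether network models can be trusted under such conditions has been questioned, notably for the brain microcirculation~\cite{Berg}.

To fix ideas, let the concentrations $c_v$ in the vessels and $c_s$ in the surroundings obey
\begin{equation}\label{eq:intro3d}
\partial_t c+\bm u\cdot\nabla c-D\Delta c=f ,
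\end{equation}
with a flux $\xi(c_v-c_s)$ through the wall. The 3D-1D model extends the equation for $c_s$ across the vessels, and replaces the equation for $c_v$ by
\begin{equation}\label{eq:intro1d}
\partial_t(A\hat c_v)-\partial_s(DA\,\partial_s\hat c_v)+\partial_s(A\hat u\,\hat c_v)+\xi P\,(\hat c_v-\overline{\hat c_s})=A\avg{f}
\end{equation}
on the centerlines. Here $A$, $P$ and $\hat u$ are the area, perimeter and mean axial velocity of a cross-section, and the bar is the average over its perimeter. At junctions, the solute is taken to mix instantly.

Couplings of this type were analyzed by D'Angelo and Quarteroni~\cite{DQ}. Their modelling error was estimated for steady diffusion by Laurino and Zunino~\cite{LZ}, and for Darcy--Stokes flow by Ohm and Strikwerda~\cite{OS}. The work closest to ours is that of Masri, Zeinhofer, Kuchta and Rognes~\cite{MZKR}, who derived the time-dependent model~\eqref{eq:intro1d} for moving vessels; see~\cite{TGRV} for its discretization. For one vessel of radius $\epsilon$, they bound the absolute $L^2$ error by a multiple of $(\epsilon|\ln\epsilon|)^{1/2}$. This does not control the relative error in the vessel, where a unit concentration has norm of order $\epsilon$, and the constant grows exponentially with $T\|\bm u\|_\infty^2/D$.

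Fast flow has mainly been studied by asymptotic expansion in a chosen scaling. For one tube this leads to Taylor dispersion~\cite{Taylor,MDD}. For tube structures over a fixed graph we refer to Cardone, Panasenko and Sirakov~\cite{CPS} and to Mel'nyk and Rohde~\cite{MR1,MR2}, who treat P\'eclet numbers of order $\epsilon^{-1}$, and also a branched fracture coupled to a bulk domain~\cite{MR3}. Egger and Philippi~\cite{EP} analyze the junction layers of the one-dimensional equations. We are not aware of an earlier estimate of the 3D-1D transport modelling error that is uniform in the P\'eclet number.

We obtain the following results.
\begin{itemize}
\item The relative error in the concentrations, the wall exchange and the outflow is at most
\begin{equation}\label{eq:introdelta}
K\bigl(\epsilon^{1/2}+\Bi^{1/4}+\Fo^{1/6}+e^{-\gamma/\Gz}\bigr)
\end{equation}
(Theorems~\ref{thm:main} and~\ref{thm:steady}). For vessels of radius $R$, length $L$ and flow rate $Q$, the number $\epsilon$ bounds the slenderness $R/L$, $\Bi$ is the largest Biot number $\xi R/D$, and $\Fo$ is the largest ratio of $R^2/D$ to the time scale of observation. The constants $K$ and $\gamma$ depend neither on the size of the through-flow nor on the number of vessels.
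\item The flow rates enter~\eqref{eq:introdelta} only through $\Gz$, the largest Graetz number $Q/(DL)$ \emph{among the vessels that lead from a confluence to a bifurcation}. No other vessel has to be well mixed. If there are no such vessels, the last term is absent and the model is valid at every P\'eclet number.
\item For each value of $\Gz$ there are arbitrarily slender networks on which the relative error is at least $K^{-1}e^{-K/\Gz}$ (Theorem~\ref{thm:sharp}). Thus the Graetz condition is also necessary.
\end{itemize}
As in~\cite{MZKR}, we argue by duality. The new observation is that the primal and dual solutions misbehave in different places. The concentration is poorly mixed just downstream of confluences. The dual 1D solution has thin layers just downstream of bifurcations. The error is a pairing of the two, and it is small unless an unmixed stream reaches a bifurcation.

Sections~\ref{sec:notation} and~\ref{sec:models} introduce the geometry and the models, and Section~\ref{sec:ineq} collects local inequalities. The core of the argument is Section~\ref{sec:vessel}. The error bounds follow in Section~\ref{sec:error} and the lower bound in Section~\ref{sec:example}. Section~\ref{sec:conclusion} lists what remains open.

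\section{Notation and preliminaries}\label{sec:notation}

We write $(\cdot,\cdot)_O$ and $\|\cdot\|_O$ for the inner product and norm of $L^2(O)$, and $\ball(x,\rho)$ for a ball. Throughout, $M\ge1$ is a fixed number, $T>0$ is the time scale of observation, and all assumptions are made for $0\le t\le 2T$. The letter $K$, and the constants hidden in $\lesssim$ and $O(\cdot)$, depend \emph{only on $M$}.

\subsection{The geometry of the network}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Let $\Lambda$ be a finite graph whose nodes $y$ have degree one or three, and in which no edge joins a node to itself. Cycles are allowed. Each edge $\Lambda_i=(0,L_i)$ is realized as a fixed $C^2$ curve $\bm\lambda_i$ in $\Omega$, with arc length $s$ and unit tangent $\bm\tau$. A prime denotes $\partial_s$.

The solid tube $B_i$ is the disjoint union of the normal discs of radius $R^+(s,t)$ centered on this curve, and $\Gamma_i$ is its lateral wall. The vessel $\Omega_i\subset B_i$ is the union of the concentric annuli $\Theta(s,t)$ with radii $R^-(s,t)<R^+(s,t)$. These are full discs if $R^-\equiv0$. We write $\Omega_i(s_0,s_1)$ for the part with $s_0<s<s_1$.

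At a node of degree three, the three end discs are attached to a solid junction $B_y$. It contains a fluid region $\Omega_y$ that joins the three vessels. The solid pieces are pairwise disjoint and together form the solid network $B$. The fluid pieces form $\Omega_v$, and $\Omega_s=\Omega\setminus\overline B$. Both are taken to be Lipschitz. The permeable wall $\Gamma$ consists of the $\Gamma_i$ and the junction walls $\Gamma_y=\partial\Omega_y\cap\partial\Omega_s$. At a node of degree one, $B_y$ and $\Omega_y$ are empty and the vessel ends in a cross-section $\Sigma_y$. The union of these is $\Sigma$.

Each vessel has a reference radius $R_i$. We write $R$ for the local radius: it equals $R_i$ on tube $i$, and at a node it is the radius of one adjoining vessel. Finally, $\Omega_y^+$ and $B_y^+$ are obtained from $\Omega_y$ and $B_y$ by adding the end piece of length $R_i$ of each adjoining vessel or tube.

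\begin{assumption}[Shape regularity]\label{as:geo}
There is $\epsilon\in(0,1)$ such that the following hold.
\begin{itemize}
\item[(G1)] $R_i\le\epsilon L_i$ and $R_i|\bm\lambda_i''|+|\partial_sR^-|+|\partial_sR^+|\le\epsilon$. Moreover $R^+\le R_i$, $R^+-R^-\ge R_i/M$, and either $R^-\equiv0$ or $R^-\ge R_i/M$.
\item[(G2)] If vessel $i$ adjoins $y$, then $R_i^{-1}\Omega_y^+$ and $R_i^{-1}B_y^+$ are Lipschitz domains whose diameters, Poincar\'e constants and trace constants are at most $M$.
\item[(G3)] For $x$ on centerline $i$, the ball $\ball(x,R_i/\sqrt\epsilon)$ lies in $\Omega$ and meets at most $M$ tubes, all with reference radii in $[R_i/M,MR_i]$. Also $|B\cap\ball(x,\rho)|\le MR_i^2\rho$ for $\rho\le R_i/\sqrt\epsilon$.
\item[(G4)] At $t=0$ there is a linear extension operator $\mathcal E:H^1(\Omega_s)\to H^1(\Omega)$ with $\|\mathcal E\varphi\|_\Omega\le M\|\varphi\|_{\Omega_s}$ and $\|\nabla\mathcal E\varphi\|_\Omega\le M\|\nabla\varphi\|_{\Omega_s}$.
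\end{itemize}
\end{assumption}

These conditions restrict neither the number of vessels nor the ratio of the largest to the smallest radius. An operator as in (G4) is obtained from local extensions and a partition of unity when $\Omega_s$ is uniformly Lipschitz and locally connected at the scale $R$; compare~\cite{ACDP}.

\subsection{Averages and function spaces}

Let $A=|\Theta|$ and $P=2\pi R^+$. We denote by $\avg\varphi$ the mean over $\Theta$, by $\overline\varphi$ the mean over its outer circle, and by $\varphi_y$ the mean over $\Omega_y^+$. We set $\partial_\tau=\bm\tau\cdot\nabla$, and $\nabla_\perp$ is the gradient within $\Theta$. For a weight $w$ on $\Lambda$, put $\|\zeta\|_w=\|w^{1/2}\zeta\|_\Lambda$.

The space $H^1(\Lambda)$ consists of the edgewise $H^1$ functions that are continuous at the nodes. For $\zeta\in H^1(\Lambda)$, the lifting $E\zeta\in H^1(\Omega_v)$ equals $\zeta(s)$ on $\Theta(s)$ and $\zeta(y)$ on $\Omega_y$. In a tube, the volume element is $(1-\bm\lambda_i''\cdot(x-\bm\lambda_i))\,\mathrm d\Theta\,\mathrm ds$, and $\nabla s$ is $\bm\tau$ divided by the same factor. Hence, for any vector field $\bm g$,
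\begin{equation}\label{eq:coarea}
\int_{\Omega_i}\bm g\cdot\nabla E\zeta=\int_{\Lambda_i}\zeta'\int_{\Theta}\bm g\cdot\bm\tau,\qquad
\int_{\Omega_i}E\zeta=\int_{\Lambda_i}A\zeta .
\end{equation}

\section{Transport in a perfused and moving network}\label{sec:models}

\subsection{Wall motion and velocities}

The domains at time $t$ are the images of those at time $0$ under $C^1$ diffeomorphisms $X_t$ of $\overline\Omega$, with $X_0=\mathrm{id}$, which act radially on every normal disc. The domain velocity $\bm w$ is given by $\bm w\circ X_t=\partial_tX_t$, and $\dot c=\partial_tc+\bm w\cdot\nabla c$. We identify functions at different times through $X_t$, so that the dot is the time derivative in all Bochner spaces below.

We split the fluid velocities as
\[
\bm u_v=\bm w+\bm b+\bm v_v\quad\text{in }\Omega_v,\qquad \bm u_s=\bm w+\bm v_s\quad\text{in }\Omega .
\]
The field $\bm b$ is the through-flow, and \emph{no bound on its size is imposed}. The fields $\bm v_v$ and $\bm v_s$ account for pulsation and interstitial flow. The diffusion coefficients $D_v$ and $D_s$ are constants with ratio in $[1/M,M]$, and $\sigma$ is a reaction rate on $\Omega$. The permeability $\xi$ is a constant $\xi_i\ge0$ on $\Gamma_i$. On $\Gamma_y$ it lies between zero and the largest adjoining $\xi_i$, and is constant.

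\begin{assumption}[Velocities]\label{as:vel}\hfill
\begin{itemize}
\item[(V1)] The field $\bm b$ is bounded, divergence free, continuous on each closed vessel, and tangential on $\partial\Omega_v\setminus\Sigma$. The vessels can be oriented so that $b_\tau=\bm b\cdot\bm\tau$ and the flow rates $Q_i=\int_\Theta b_\tau$ satisfy $0\le b_\tau\le MQ_i/R_i^2$ in $\Omega_i$.
\item[(V2)] The through-flow is carried with the walls and has a common waveform $\alpha$:
\[
\bm b\circ X_t=\alpha(t)\,(\det DX_t)^{-1}DX_t\,\bm b(0),\qquad M^{-1}\le\alpha\le M,\quad T|\dot\alpha|\le M .
\]
\item[(V3)] The fields $\bm v=\bm v_v,\bm v_s$ are continuous, and tangential on $\partial\Omega_v\setminus\Sigma$ and on $\partial B$ respectively. Moreover,
\begin{gather*}
|DX_t|+|(DX_t)^{-1}|+T|\partial_tDX_t|+T^2|\partial_t^2DX_t|\le M,\\
(T/D_v)^{1/2}\bigl(|\bm v|+T|\dot{\bm v}|\bigr)+T|\nabla\cdot\bm v|+T|\sigma|+T^2|\dot\sigma|\le M .
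\end{gather*}
\end{itemize}
\end{assumption}

Condition (V1) allows Poiseuille, blunted and skewed profiles, secondary flows of any strength, and arbitrary recirculation in the junctions. For a steady flow in a rigid network with $\bm v=0$ and $\sigma=0$, conditions (V2) and (V3) hold for every $T$.

The rates $Q_i$ do not depend on $s$ and satisfy Kirchhoff's law. We write $Q$ for the function on $\Lambda$ with these values, and $U=Q/A$. A vessel with $Q_i=0$ is called \emph{stagnant}. A terminal node of any other vessel is an inlet or an outlet, and $\sumin$, $\sumout$ denote sums over these nodes. We will use the flux-weighted or \emph{mixing-cup} average familiar from reactor theory~\cite{CB},
\[
\avg\varphi_b=\frac1{Q_i}\int_\Theta b_\tau\varphi ,
\]
with $\avg\varphi_b=\avg\varphi$ in stagnant vessels.

\subsection{The 3D-3D model}

We impose~\eqref{eq:intro3d} in both domains, with the additional term $\sigma c_s$ in $\Omega_s$. The diffusive flux from $\Omega_v$ to $\Omega_s$ through $\Gamma$ is $\xi[c]$, where $[c]=c_v-c_s$. At an inlet we prescribe the Danckwerts condition $b_\tau c_v-D_v\partial_\tau c_v=b_\tau\cin_y(t)$. We set $c_s=0$ on $\partial\Omega$, and the diffusive flux vanishes on all other boundaries.

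Let $V=H^1(\Omega_v)\times\{\varphi\in H^1(\Omega_s):\varphi|_{\partial\Omega}=0\}$. Inner products and norms without subscript are those of $L^2(\Omega_v)\times L^2(\Omega_s)$. The weak formulation is to find $c=(c_v,c_s)$ with $c(0)=0$ and
\begin{equation}\label{eq:full}
(\dot c,\varphi)+a(c,\varphi)=(f,\varphi)+\sumin Q\,\cin\avg{\varphi_v}_b\qquad\forall\varphi\in V,
\end{equation}
where
\begin{align*}
a_v(c_v,\varphi_v)&=D_v(\nabla c_v,\nabla\varphi_v)_{\Omega_v}+(\bm b\cdot\nabla c_v,\varphi_v)_{\Omega_v}+\sumin(b_\tau c_v,\varphi_v)_{\Sigma_y},\\
a_O(c_s,\varphi_s)&=D_s(\nabla c_s,\nabla\varphi_s)_O+(\bm v_s\cdot\nabla c_s+\sigma c_s,\varphi_s)_O\qquad(O\subset\Omega),\\
a(c,\varphi)&=a_v(c_v,\varphi_v)+(\bm v_v\cdot\nabla c_v,\varphi_v)_{\Omega_v}+a_{\Omega_s}(c_s,\varphi_s)+(\xi[c],[\varphi])_\Gamma .
\end{align*}
The source $f_s$ is taken to be defined on all of $\Omega$.

\subsection{The 3D-1D model}

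Let $\hat V=H^1(\Lambda)\times H^1_0(\Omega)$. For $\varphi,\psi\in\hat V$, set $[\psi]=\psi_v-\overline{\psi_s}$, $E\psi=(E\psi_v,\psi_s|_{\Omega_s})$ and
\[
(\varphi,\psi)_\wedge=(A\varphi_v,\psi_v)_\Lambda+(\varphi_s,\psi_s)_\Omega .
\]
With $\hat f=(\avg{f_v},f_s)$ and $Q^v=\int_\Theta\bm v_v\cdot\bm\tau$, the reduced problem is to find $\hat c$ with $\hat c(0)=0$ and
\begin{equation}\label{eq:red}
(\dot{\hat c},\psi)_\wedge+\hat a(\hat c,\psi)=(\hat f,\psi)_\wedge+\sumin Q\,\cin\psi_v\qquad\forall\psi\in\hat V,
\end{equation}
where
\begin{align*}
\hat a_v(\varphi_v,\psi_v)&=D_v(A\varphi_v',\psi_v')_\Lambda+(Q\varphi_v',\psi_v)_\Lambda+\sumin Q\varphi_v\psi_v,\\
\hat a(\varphi,\psi)&=\hat a_v(\varphi_v,\psi_v)+(Q^v\varphi_v',\psi_v)_\Lambda+a_\Omega(\varphi_s,\psi_s)+(\xi P[\varphi],[\psi])_\Lambda .
\end{align*}
If $\bm u_v$ is incompressible, then $\partial_tA+\partial_sQ^v=0$ and the 1D equation is~\eqref{eq:intro1d}. If also $\sigma=\nabla\cdot\bm u_s$ and the junction volumes are constant, then~\eqref{eq:red} is the network model of~\cite{MZKR} with open ends. It contains no dispersion or mass transfer correction.

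\subsection{Dimensionless numbers}

A \emph{bifurcation} is a node from which two non-stagnant vessels leave. A vessel is \emph{critical} if it ends at a bifurcation and starts neither at a bifurcation nor at an inlet. In the absence of stagnant vessels, these are exactly the vessels from a confluence to a bifurcation. Define
\[
\Bi=\max_i\frac{\xi_iR_i}{D_v},\qquad \Fo=\max_i\frac{R_i^2}{D_vT},\qquad \Gz=\max_{i\text{ critical}}\ \sup_t\frac{Q_i}{D_vL_i},
\]
and
\begin{equation}\label{eq:delta}
\delta=\epsilon^{1/2}+\Bi^{1/4}+\Fo^{1/6}+e^{-\gamma/\Gz}.
\end{equation}
The last term is zero if no vessel is critical. The constant $\gamma=\gamma(M)\in(0,1]$ is fixed in the proof of Proposition~\ref{prop:tree}. We assume throughout Sections~\ref{sec:models}--\ref{sec:error} that $\delta\le\delta_0$, for a sufficiently small $\delta_0=\delta_0(M)\le e^{-1}$.

Except in the statements of the theorems and in~\eqref{eq:errdef}, we use units with $T=D_v=1$. Then
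\begin{equation}\label{eq:small}
\epsilon\le\delta^2,\qquad \xi R\lesssim\delta^4,\qquad R\le\delta^3,\qquad \Gz\le1 .
\end{equation}

\subsection{Well-posedness and stability}

We equip $V$ and $\hat V$ with the norms
\begin{align*}
\|\varphi\|_V^2&=\|\varphi\|^2+\|\nabla\varphi\|^2+\|\xi^{1/2}[\varphi]\|_\Gamma^2+\|b_\tau^{1/2}\varphi_v\|_\Sigma^2,\\
\|\psi\|_{\hat V}^2&=\|\psi\|_\wedge^2+\|\psi_v'\|_A^2+\|\nabla\psi_s\|_\Omega^2+\|[\psi]\|_{\xi P}^2+\sumin Q\psi_v^2+\sumout Q\psi_v^2 .
\end{align*}

\begin{prop}[Stability at any flow speed]\label{prop:stab}
Replace the right-hand side of~\eqref{eq:full} by $\ell\in H^1(0,2;V')$, where $|\ell(0)(\varphi)|\le\ell_0\|\varphi\|$. Then there is a unique solution, and
\[
\|c\|_{L^2(0,2;V)}\lesssim\|\ell\|_{L^2(0,2;V')},\qquad
\|\dot c\|_{L^2(0,2;V)}\lesssim\|\ell\|_{H^1(0,2;V')}+\ell_0 .
\]
The same holds in $\hat V$ for~\eqref{eq:red}. If $\ell(2)=0$, it holds with $\ell_0=0$ for the dual problem
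\begin{equation}\label{eq:dual}
-\frac{\mathrm d}{\mathrm dt}(\varphi,\psi)_\wedge+\hat a(\varphi,\psi)=\ell(\varphi)\quad\forall\varphi\in\hat V,\qquad\psi(2)=0 .
\end{equation}
\end{prop}

\begin{proof}
Pull the problem back by $X_t$ and divide it by $\alpha$. By (V2), the terms containing $\bm b$ become a form $\mathfrak b$ that does not depend on $t$. The equation reads
\[
m_t(\dot c,\varphi)+\mathfrak b(c,\varphi)+\mathfrak a_t(c,\varphi)=\alpha^{-1}\ell(\varphi).
\]
Integration by parts gives $\alpha\,\mathfrak b(\varphi,\varphi)=\frac12\|b_\tau^{1/2}\varphi_v\|_\Sigma^2$. Therefore $(\mathfrak b+\mathfrak a_t)(\varphi,\varphi)\ge K^{-1}\|\varphi\|_V^2-K\|\varphi\|^2$. By (V3), the inner products $m_t$ are uniformly equivalent to that of $L^2$, the form $\dot m_t$ is bounded by $K$ on $L^2$, and $\mathfrak a_t$ and $\dot{\mathfrak a}_t$ are bounded by $K$ on $V$.

Galerkin approximation, testing with $c$, and Gr\"onwall's inequality give existence, uniqueness and the first bound. For the second, differentiate the Galerkin equations in time. As $\mathfrak b$ is constant, $\dot c$ solves the same problem with load $\partial_t(\alpha^{-1}\ell)-\dot{\mathfrak a}_t(c,\cdot)-\dot m_t(\dot c,\cdot)$, and $\|\dot c(0)\|\lesssim\ell_0$. Test with $\dot c$ and apply Gr\"onwall's inequality again.

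The reduced problem has the same structure, because $Q(t)=\alpha(t)Q(0)$ and radial motion commutes with the perimeter average. So does~\eqref{eq:dual} after reversing time. Its additional zeroth-order term is Lipschitz in $t$ by the bound on $\partial_t^2DX_t$.
\end{proof}

\section{Inequalities over slender networks}\label{sec:ineq}

Time is fixed in this section and the next.

\subsection{Cross-sections and junctions}

\begin{lemma}[Local inequalities]\label{lem:local}
Let $\varphi\in H^1(\Omega_v)$. On almost every cross-section,
\begin{gather}
R^{-1}\|\varphi-\avg\varphi\|_\Theta+R^{-1/2}\|\varphi-\avg\varphi\|_{\partial\Theta}+|\avg\varphi_b-\avg\varphi|\lesssim\|\nabla_\perp\varphi\|_\Theta,\label{eq:poin}\\
|\avg\varphi'-\avg{\partial_\tau\varphi}|\lesssim\epsilon R^{-1}\|\nabla\varphi\|_\Theta .\label{eq:comm}
\end{gather}
If $s_1-s_0\ge R_i$, then
\begin{equation}\label{eq:sup}
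\sup_{[s_0,s_1]}|\avg\varphi_b-\avg\varphi|\lesssim R_i^{-1/2}\|\nabla\varphi\|_{\Omega_i(s_0,s_1)} .
\end{equation}
At a node, with the averages taken over any cross-section in the closure of $\Omega_y^+$,
\begin{equation}\label{eq:junc}
R^{-1}\|\varphi-\varphi_y\|_{\Omega_y^+}+R^{-1/2}\|\varphi-\varphi_y\|_{\partial\Omega_y^+}+R^{1/2}\bigl(|\avg\varphi-\varphi_y|+|\avg\varphi_b-\varphi_y|\bigr)\lesssim\|\nabla\varphi\|_{\Omega_y^+}.
\end{equation}
The bounds not involving $\avg\cdot_b$ also hold on the solid tubes and junctions.
\end{lemma}

\begin{proof}
By (V1), $|\avg\varphi_b-\kappa|\lesssim R^{-1}\|\varphi-\kappa\|_\Theta$ for every constant $\kappa$. With this, \eqref{eq:poin}, \eqref{eq:sup} and~\eqref{eq:junc} are the scaled Poincar\'e and trace inequalities on $\Theta$, on a piece of vessel of length $R_i$, and on $\Omega_y^+$. For~\eqref{eq:comm}, use a parallel frame along the centerline, in which $\partial_s\varphi=(1+O(\epsilon))\partial_\tau\varphi$. By Leibniz' rule, $A\avg\varphi'-\int_\Theta\partial_s\varphi$ is the integral of $\pm(\partial_sR^\pm)(\varphi-\avg\varphi)$ over the boundary circles. This is $O(\epsilon R\|\nabla\varphi\|_\Theta)$ by~\eqref{eq:poin}.
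\end{proof}

We pass from $V$ to $\hat V$ by a map of the kind used for graph-like manifolds~\cite{ExP}. At $t=0$, let $\Pi_v\varphi=\avg\varphi$, except within distance $R_i$ of a node $y$. There we interpolate linearly between $\avg\varphi$ and $\varphi_y$, reaching $\varphi_y$ at the node. Set $\Pi\varphi=(\Pi_v\varphi_v,\mathcal E\varphi_s)$. At later times we transport $\Pi$ by $X_t$, so that it commutes with the material derivative.

\begin{lemma}[Projection]\label{lem:proj}
For $\varphi\in H^1(\Omega_v)$ and $z=\varphi-E\Pi_v\varphi$, we have $\|E\Pi_v\varphi\|_{\Omega_v}\lesssim\|\varphi\|_{\Omega_v}$ and
\begin{gather}
\|R^{-1}z\|_{\Omega_v}+\|\nabla z\|_{\Omega_v}+\|R^{-1/2}z\|_{\partial\Omega_v}\lesssim\|\nabla\varphi\|_{\Omega_v},\label{eq:proj1}\\
\|\Pi_v\varphi-\avg\varphi\|_\Lambda^2+\sum_yR\,|\Pi_v\varphi(y)-\varphi_y|^2\lesssim\|\nabla\varphi\|^2_{\Omega_v}.\label{eq:proj2}
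\end{gather}
Moreover, $\|[\Pi\varphi]\|_{\xi P}\lesssim\|\varphi\|_V$ for $\varphi\in V$.
\end{lemma}

\begin{proof}
At $t=0$, the $L^2$ bound and the first two terms of~\eqref{eq:proj1} follow from Jensen's inequality and Lemma~\ref{lem:local}. These bounds persist under the uniformly bi-Lipschitz maps $X_t$, which commute with $E$. Scaled trace inequalities then bound $R^{-1/2}z$ on $\partial\Omega_v$ and on the end cross-sections. Together with $\Pi_v\varphi-\avg\varphi=-\avg z$ and~\eqref{eq:junc}, this gives~\eqref{eq:proj2}. The last claim follows from $[\Pi\varphi]=\overline{[\varphi]}-\overline z$, with $z$ formed from $\varphi_v$.
\end{proof}

\subsection{One-dimensional layers}

Diffusive fluxes on $\Lambda$ solve first-order equations. The next lemma shows that such a flux can be large at only one end of a vessel.

\begin{lemma}[Layers]\label{lem:ode}
Let $Z'+UZ=h$ on $I=(s_0,s_1)\subset\Lambda_i$, where $s_1-s_0\ge L_i/4$. Put $N_Z=\|Z/R_i\|_I+\delta^{-2}\|h\|_I$. Then
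\begin{gather}
|Z(s_1)|\lesssim\delta R_i^{1/2}N_Z,\qquad \sup_I|Z|\lesssim\delta R_i^{1/2}N_Z+|Z(s_0)|,\label{eq:odea}\\
|Z(s_0)|\lesssim(R_i+Q_i)^{1/2}N_Z,\label{eq:odeb}
\end{gather}
and for $\varphi\in H^1(\Omega_i(s_0,s_1))$,
\begin{equation}\label{eq:odec}
\int_I|UZ|\,|\avg\varphi_b-\avg\varphi|\lesssim\bigl(\|h\|_I+R_i^{-1/2}|Z(s_0)|\bigr)\|\nabla\varphi\|_{\Omega_i(s_0,s_1)}.
\end{equation}
For $-Z'+UZ=h$ the same holds with the two ends exchanged.
\end{lemma}

\begin{proof}
For $\eta<s$ we have
\begin{equation}\label{eq:duh}
Z(s)=Z(\eta)e^{-\int_\eta^sU}+\int_\eta^se^{-\int_\theta^sU}h(\theta)\,\mathrm d\theta .
\end{equation}
Let $d=R_i/(4\delta^2)$, so that $d\le L_i/4$. If $s\ge s_0+d$, averaging over $\eta\in(s-d,s)$ gives $|Z(s)|\le d^{-1/2}\|Z\|_I+d^{1/2}\|h\|_I$. If $s<s_0+d$, take $\eta=s_0$. This proves~\eqref{eq:odea}.

For~\eqref{eq:odeb}, take $\eta=s_0$ and solve for $Z(s_0)$. Then average over $s\in(s_0,s_0+R_i^2/(R_i+Q_i))$, where $\int_{s_0}^sU\lesssim1$.

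For~\eqref{eq:odec}, take $\eta=s_0$ again. The first term of~\eqref{eq:duh} is handled by~\eqref{eq:sup} and $\int_IUe^{-\int_{s_0}^sU}\le1$. Since $U$ is comparable to the constant $Q_i/R_i^2$, Young's convolution inequality bounds $U$ times the second term by $K\|h\|_I$ in $L^2(I)$. Now use~\eqref{eq:poin}.
\end{proof}

Averaging over the same length $d$ gives, at either end $y$ of a vessel,
\begin{equation}\label{eq:trace1d}
R_i\,\zeta(y)^2\lesssim\delta^2\|\zeta\|_{\Lambda_i}^2+\delta^{-2}\|R_i\zeta'\|_{\Lambda_i}^2 .
\end{equation}
By~\eqref{eq:small}, it follows for $\zeta\in H^1(\Lambda)$ that
\begin{equation}\label{eq:nodemass}
\sum_y\|E\zeta\|_{\Omega_y}^2\lesssim\sum_yR^3\zeta(y)^2\lesssim\delta^2\bigl(\|\zeta\|_A^2+\|\zeta'\|_A^2\bigr).
\end{equation}

\subsection{The volume occupied by the network}

\begin{lemma}[Estimates on the solid network]\label{lem:holes}
For $\psi\in H^1(\Omega)$ we have $\|\psi\|_B\lesssim\delta\|\psi\|_{H^1(\Omega)}$. If also
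\[
D_s(\nabla\varphi,\nabla\psi)_\Omega=(G_1,\varphi)_\Omega+(\hat q,\overline\varphi)_\Lambda\qquad\forall\varphi\in H^1_0(\Omega),
\]
then $\|\nabla\psi\|_B\lesssim\delta\|\nabla\psi\|_\Omega+\delta^2\|G_1\|_\Omega+\delta^{-1}\|\hat q\|_\Lambda$.
\end{lemma}

\begin{proof}
On centerline $i$, put $\rho=R_i/(4\delta)$, choose a maximal $\rho/4$-separated set of points, and consider the balls $\ball$ of radius $\rho$ around them. As $i$ varies, the balls $\frac12\ball$ cover $B$. The balls $2\ball$ have bounded overlap. Indeed, if several of them contain a point and $2\ball$ is the largest, then $4\ball$ contains all their centers. By (G3) these lie on at most $M$ centerlines, and by separation each centerline contributes boundedly many. Also by (G3), $|B\cap\ball|\lesssim\delta^2|\ball|$.

Splitting $\psi$ into its mean over $\ball$ and a remainder gives $\|\psi\|_{B\cap\ball}\lesssim\delta\|\psi\|_\ball+\rho\|\nabla\psi\|_\ball$. Since $\rho\le\delta^2$, summation proves the first claim.

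For the second, write $\psi=\psi_0+\psi_1$ in $\ball$, with $\psi_0$ harmonic and $\psi_1\in H^1_0(\ball)$. The mean value property gives $\|\nabla\psi_0\|_{B\cap\frac12\ball}\lesssim\delta\|\nabla\psi_0\|_\ball\le\delta\|\nabla\psi\|_\ball$. The trace inequality on discs and Friedrichs' inequality on $\ball$ give $\|\overline{\psi_1}\|_\Lambda\lesssim\delta^{-1}\|\nabla\psi_1\|_\ball$. Testing the equation with $\psi_1$ therefore yields
\[
\|\nabla\psi_1\|_\ball\lesssim\rho\|G_1\|_\ball+\delta^{-1}\|\hat q\|_{\Lambda\cap2\ball}.
\]
Square and sum over the balls.
\end{proof}

\begin{lemma}[Inner products]\label{lem:mass}
For $\varphi\in V$ and $\psi\in\hat V$,
\begin{align*}
|(\varphi,E\psi)-(\Pi\varphi,\psi)_\wedge|&\lesssim\delta\|\varphi\|_V\|\psi\|_{\hat V},\\
|(f,E\psi)-(\hat f,\psi)_\wedge|&\lesssim\delta\bigl(\|f_v\|_{\Omega_v}+\|f_s\|_\Omega\bigr)\|\psi\|_{\hat V}.
\end{align*}
\end{lemma}

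\begin{proof}
By~\eqref{eq:coarea}, the first difference equals
\[
(\varphi_v-E\Pi_v\varphi_v,E\psi_v)_{\Omega_v}+\sum_y(E\Pi_v\varphi_v,E\psi_v)_{\Omega_y}-(\mathcal E\varphi_s,\psi_s)_B .
\]
Apply Lemma~\ref{lem:proj}, \eqref{eq:nodemass} and Lemma~\ref{lem:holes}. The second difference consists of the corresponding integrals of $f$ over the junctions and over $B$, and of a term due to the factor $1+O(\epsilon)$ in the volume element.
\end{proof}

\section{Analysis of transport within the vessels}\label{sec:vessel}

We now treat the wall flux as a given source. In this section, $c\in H^1(\Omega_v)$ satisfies
\begin{equation}\label{eq:vprimal}
a_v(c,\varphi)=(F,\varphi)_{\Omega_v}-(q,\varphi)_\Gamma+\sumin Q\,\cin\avg\varphi_b\qquad\forall\varphi\in H^1(\Omega_v),
\end{equation}
and we set
\[
S=\|RF\|_{\Omega_v}+\|R^{1/2}q\|_\Gamma,\qquad N=\|\nabla c\|_{\Omega_v}+\delta^{-2}S .
\]
Define line and node sources by $(F,E\zeta)_{\Omega_v}-(q,E\zeta)_\Gamma=(H,\zeta)_\Lambda+\sum_yH_y\zeta(y)$. By the Cauchy--Schwarz inequality,
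\begin{equation}\label{eq:H}
\|H\|_\Lambda^2+\sum_yR^{-1}H_y^2\lesssim S^2 .
\end{equation}
The total solute flux through a cross-section is $J=Q\avg c_b-A\avg{\partial_\tau c}$. Integration by parts and~\eqref{eq:coarea} give the exact identity
\begin{equation}\label{eq:J}
a_v(c,E\zeta)=-(J,\zeta')_\Lambda+\sumout Q\avg c_b\,\zeta\qquad\forall\zeta\in H^1(\Lambda).
\end{equation}
Hence $J'=H$ on each edge and $J=Q\cin$ at the inlets. At a junction $y$, the outgoing fluxes exceed the incoming ones by $H_y$. We call a vessel \emph{fast} if $Q_i\ge R_i$ and \emph{slow} otherwise.

\subsection{Mixing at the bifurcations}

For a general function $c$, the left-hand side of the next estimate is not even bounded by $KN^2$, since $Q_i$ is unrestricted. For solutions it is small.

\begin{prop}[Bifurcations are well mixed]\label{prop:tree}
Let $\mathcal D$ be the set of vessels that leave a bifurcation. For $i\in\mathcal D$, let $j=j(i)$ be the vessel entering that bifurcation. There are functions $k_i\in H^1(0,L_i/2)$ such that
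\begin{multline}\label{eq:tree}
\sum_{y\text{ bifurcation}}\|\nabla c\|_{\Omega_y^+}^2+\sum_{i\in\mathcal D}\|\nabla(c-Ek_i)\|^2_{\Omega_i(0,L_i/2)}\\
+\sum_{i\in\mathcal D\text{ fast}}Q_i\Bigl|\frac{J_i(0)}{Q_i}-\frac{J_j(L_j)}{Q_j}\Bigr|^2\lesssim\delta^2N^2 .
\end{multline}
\end{prop}

\begin{proof}
Each bifurcation has exactly one incoming vessel, whose flow rate exceeds both outgoing rates. The bifurcations and the vessels between them therefore form a forest. Each tree is fed by one \emph{root} vessel, which starts at an inlet or is critical. It is drained by \emph{leaf} vessels, which do not end at a bifurcation. No vessel belongs to two trees. It thus suffices to treat one tree, with $N$ and $S$ computed on its vessels and junctions only. We give the root the index $0$.

We (I) solve a 1D problem on the tree, (II) derive an energy inequality for the difference from $c$, (III) bound the term at the root, and (IV) sum the flux jumps.

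\emph{Step I.} All cross-sections used below are Lebesgue points of $s\mapsto\nabla c|_{\Theta(s)}$, viewed as an $L^2$-valued map on a reference section. On each leaf choose $s_i\in(L_i/2,L_i)$, and on a critical root choose $s_0\in(0,L_0/4)$, such that
\begin{equation}\label{eq:good}
\|\nabla c\|^2_{\Theta(s_i)}\lesssim L_i^{-1}\|\nabla c\|^2_{\Omega_i}.
\end{equation}
If the root starts at an inlet, put $s_0=0$. For $s\in[s_0,L_0/2]$, let $\mathcal T(s)\subset\Omega_v$ be the part of the tree between the section $\Theta(s)$ of the root and the sections $\Theta(s_i)$ of the leaves.

Starting from the leaves and moving upstream to $s_0$, define $\Phi$ by
\begin{equation}\label{eq:Phi}
-\Phi'+U\Phi=H,\qquad \Phi(s_i)=A\avg{\partial_\tau c}(s_i),\qquad \Phi_j(L_j)=\sum_{i:\,j(i)=j}\Phi_i(0)+H_y ,
\end{equation}
where $y$ is the bifurcation at the end of $j$. Let $k$ be the continuous function with $Ak'=\Phi$, and fix its additive constant by requiring $Qk-\Phi=J$ at $s_0$. The 1D flux $Qk-\Phi$ has the same derivative and the same node balance as $J$. Hence there are constants $m_i$ with
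\begin{equation}\label{eq:m}
J=Q_i(k+m_i)-\Phi\ \text{ on vessel }i,\qquad m_0=0,\qquad Q_jm_j=\sum_{i:\,j(i)=j}Q_im_i .
\end{equation}
Set $r=c-Ek$. By the choice of $\Phi(s_i)$, we have $m_i=\avg r_b(s_i)$ on the leaves. Define
\[
W(s)=\|\nabla r\|^2_{\mathcal T(s)}+\frac12\sum_{\text{leaves}}\int_{\Theta(s_i)}b_\tau r^2,\qquad \mu^2=\delta^2\bigl(N^2+W(s_0)\bigr).
\]
Then $\delta\|\Phi/R\|\lesssim\delta\|\nabla Ek\|_{\mathcal T(s_0)}\lesssim\mu$, where the first norm is taken over the cut tree. We claim that
\begin{equation}\label{eq:Phismall}
\sum_iR_i^{-1}\sup|\Phi_i|^2\lesssim\mu^2 .
\end{equation}
For the upstream ends, this follows from the first bound in~\eqref{eq:odea}, with the ends exchanged. At the downstream end of a leaf, \eqref{eq:good} gives $R_i^{-1}\Phi(s_i)^2\lesssim\epsilon\|\nabla c\|^2_{\Omega_i}$. At the other downstream ends we use the node balance in~\eqref{eq:Phi} and~\eqref{eq:H}. The second bound in~\eqref{eq:odea} then gives~\eqref{eq:Phismall}. No recursion is involved, so the depth of the tree does not enter.

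\emph{Step II.} Test~\eqref{eq:vprimal} with $r$ times a cut-off in $s$ that tends to the indicator of $\mathcal T=\mathcal T(s)$. On the right-hand side, use~\eqref{eq:poin} and~\eqref{eq:junc} to replace $r$ by its means. With one-dimensional integrals taken over the cut tree, we obtain
\begin{multline}\label{eq:greenc}
\int_{\mathcal T}\nabla c\cdot\nabla r+(\bm b\cdot\nabla c)r=\int H\avg r+\sum_yH_yr_y\\
+\sum_{\text{leaves}}\int_{\Theta(s_i)}r\,\partial_\tau c-\int_{\Theta(s)}r\,\partial_\tau c+O(S\|\nabla r\|_{\mathcal T}).
\end{multline}
On an inlet, $\partial_\tau c$ stands here for $b_\tau(c-\cin)$.

By~\eqref{eq:coarea}, the same left-hand side with $Ek$ in place of $c$ equals $\int\Phi\avg{\partial_\tau r}+U\Phi\avg r_b$. By~\eqref{eq:comm}, \eqref{eq:odec} and~\eqref{eq:Phismall}, this differs from $\int\Phi\avg r'+U\Phi\avg r$ by $O(\mu\|\nabla r\|_{\mathcal T})$. We integrate by parts and use~\eqref{eq:Phi}. At the bifurcations we replace $\avg r$ by $r_y$, at the same cost by~\eqref{eq:junc} and~\eqref{eq:Phismall}. This gives
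\begin{multline}\label{eq:greenk}
\int_{\mathcal T}\nabla Ek\cdot\nabla r+(\bm b\cdot\nabla Ek)r=\int H\avg r+\sum_yH_yr_y\\
+\sum_{\text{leaves}}(\Phi\avg r)(s_i)-(\Phi\avg r)(s)+O(\mu\|\nabla r\|_{\mathcal T}).
\end{multline}
Subtract~\eqref{eq:greenk} from~\eqref{eq:greenc}. The convective term becomes $\frac12\int_{\partial\mathcal T}r^2\,\bm b\cdot\bm n$. Write $\tilde c=c-\avg c=r-\avg r$. On the right, each leaf contributes $\int_{\Theta(s_i)}\tilde c\,\partial_\tau c$, which is $O(\epsilon\|\nabla c\|_{\Omega_i}^2)$ by~\eqref{eq:poin} and~\eqref{eq:good}. Therefore
\begin{equation}\label{eq:W}
W(s)\le\beta(s)+K\mu W(s)^{1/2}+K\mu^2,\qquad
\beta(s)=\int_{\Theta(s)}\Bigl(\frac12b_\tau r^2-r\,\partial_\tau c\Bigr)+\Phi\avg r .
\end{equation}

\emph{Step III.} We show that
\begin{equation}\label{eq:Wsmall}
\mu^2+W(L_0/2)\lesssim\delta^2N^2 .
\end{equation}
Suppose first that the root starts at an inlet. Then $k(0)=\cin+\Phi/Q_0$, so $\partial_\tau c=b_\tau(r+\Phi/Q_0)$ there. By~\eqref{eq:sup} and~\eqref{eq:Phismall},
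\[
\beta(0)=-\frac12\int_{\Theta(0)}b_\tau r^2+\Phi\,(\avg r-\avg r_b)\le K\mu W(0)^{1/2}.
\]
Thus $W(0)\lesssim\delta^2(N^2+W(0))$, and~\eqref{eq:Wsmall} follows for small $\delta_0$.

Now let the root be critical. Since $m_0=0$, we have $\int_\Theta\partial_\tau c-\Phi=\int_\Theta b_\tau r$ along it. Hence, by (V1) and~\eqref{eq:poin},
\begin{equation}\label{eq:beta}
\beta(s)=\frac12\int_\Theta b_\tau\tilde c^2-\frac12Q_0\avg r^2-\int_\Theta\tilde c\,\partial_\tau c
\le KQ_0\|\nabla_\perp c\|^2_{\Theta(s)}+KR_0\|\nabla c\|^2_{\Theta(s)} .
\end{equation}
At $s=s_0$ this is at most $K(\Gz+\epsilon)N^2$ by~\eqref{eq:good}. So~\eqref{eq:W} gives $W(s_0)\lesssim N^2$, and thus $\mu\lesssim\delta N$.

Next, $\nabla_\perp c=\nabla_\perp r$, and $R_0\|\nabla c\|_\Theta^2\lesssim R_0\|\nabla r\|_\Theta^2+\mu^2$ by~\eqref{eq:Phismall}. Also $\|\nabla r\|^2_{\Theta(s)}\le-2W'(s)$. From~\eqref{eq:W} and~\eqref{eq:beta} we obtain a differential inequality of the type used by Toupin~\cite{Toupin} for Saint-Venant's principle:
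\[
W(s)\le-K_1(Q_0+R_0)W'(s)+K\delta^2N^2\qquad\text{for a.e. }s\in(s_0,L_0/2),
\]
with $K_1=K_1(M)\ge1$. Since $(Q_0+R_0)/L_0\le2\max(\Gz,\epsilon)$, integration yields
\[
W(L_0/2)\lesssim\bigl(e^{-1/(8K_1\Gz)}+e^{-1/(8K_1\epsilon)}+\delta^2\bigr)N^2 .
\]
The choice $\gamma=1/(16K_1)$ gives~\eqref{eq:Wsmall}.

\emph{Step IV.} The first two sums in~\eqref{eq:tree} are now bounded by~\eqref{eq:Wsmall}, because $\sum_y\|\nabla Ek\|^2_{\Omega_y^+}\lesssim\mu^2$ by~\eqref{eq:Phismall}. For the third, Kirchhoff's law and~\eqref{eq:m} give, at each bifurcation,
\[
\sum_{i:\,j(i)=j}Q_i(m_i-m_j)^2=\sum_{i:\,j(i)=j}Q_im_i^2-Q_jm_j^2 .
\]
These identities telescope over the tree. Using $m_0=0$, Jensen's inequality and $b_\tau\ge0$,
\[
\sum_iQ_i(m_i-m_{j(i)})^2=\sum_{\text{leaves}}Q_i\avg r_b^2(s_i)\le2W(L_0/2).
\]
Finally, if $i$ is fast, then $Q_j\ge Q_i\ge R_i$. By~\eqref{eq:m} and the continuity of $k$,
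\[
Q_i\Bigl|\frac{J_i(0)}{Q_i}-\frac{J_j(L_j)}{Q_j}\Bigr|^2\lesssim Q_i(m_i-m_j)^2+R_i^{-1}\bigl(\Phi_i(0)^2+\Phi_j(L_j)^2\bigr).
\]
Summing, and using~\eqref{eq:Phismall} and~\eqref{eq:Wsmall}, completes the proof.
\end{proof}

\subsection{Consistency of the 1D equation}

Let $\psi\in H^1(\Lambda)$ solve the dual 1D problem
\begin{equation}\label{eq:vdual}
\hat a_v(\zeta,\psi)=(h,\zeta)_\Lambda+\sum_yh_y\zeta(y)+\sumout Qg\,\zeta\qquad\forall\zeta\in H^1(\Lambda),
\end{equation}
and put $\hat N=\|\psi'\|_A+\delta^{-2}\|h\|_\Lambda+\delta^{-1}\bigl(\sum_yR^{-1}h_y^2\bigr)^{1/2}$.

\begin{prop}[Consistency in the vessels]\label{prop:recip}
If $c$ satisfies~\eqref{eq:vprimal} and $\psi$ satisfies~\eqref{eq:vdual}, then
\[
\Bigl|a_v(c,E\psi)-\hat a_v(\Pi_vc,\psi)-\sumout Qg\,(\avg c_b-\Pi_vc)\Bigr|\lesssim\delta N\hat N .
\]
\end{prop}

\begin{proof}
We (I) locate the layers of $\psi$, (II) derive an exact identity, and (III) bound its remainders.

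\emph{Step I.} Let $\Psi=A\psi'$, and let $\nu_i=1$ at $s=L_i$ and $\nu_i=-1$ at $s=0$. By Kirchhoff's law, $\hat a_v(\zeta,\psi)=(\Psi,\zeta'-U\zeta)_\Lambda+\sumout Q\zeta\psi$. So~\eqref{eq:vdual} means that $\Psi'+U\Psi=-h$ on each edge, and
\begin{equation}\label{eq:Psinode}
\Psi+Q\psi=h_y+Qg\ \text{ at outlets},\qquad \sum_i\nu_i\Psi_i(y)=h_y\ \text{ at all other nodes}.
\end{equation}
Call a vessel end $(i,y)$ \emph{singular} if $y$ is a bifurcation and $i$ leaves it, and \emph{regular} otherwise. We claim that
\begin{equation}\label{eq:Psi}
\sum_{\text{regular}}\frac{\Psi_i(y)^2}{R_i}+\sum_i\frac{\Psi_i(L_i/2)^2}{R_i}\lesssim\delta^2\hat N^2,\qquad
\sum_{\text{singular}}\frac{\Psi_i(y)^2}{R_i+Q_i}\lesssim\hat N^2 .
\end{equation}
Indeed, \eqref{eq:odea} covers the midpoints, the downstream ends, and both ends of stagnant vessels. Any remaining regular end belongs to the only non-stagnant vessel leaving its node. It is then controlled by the other ends through~\eqref{eq:Psinode}. The singular ends are covered by~\eqref{eq:odeb}.

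\emph{Step II.} We represent $c$ on the edges by
\[
p=J/Q\ \text{ on fast vessels},\qquad p=\avg c\ \text{ on slow vessels}.
\]
At the nodes, let $\kappa_y=\avg c_b(y)$ at an outlet, $\kappa_y=J_j(L_j)/Q_j$ at a bifurcation with incoming vessel $j$ and at least one fast outgoing vessel, and $\kappa_y=c_y$ otherwise.

On any vessel with $Q\gtrsim R$, \eqref{eq:poin} gives $|J/Q-\avg c|\lesssim\|\nabla c\|_\Theta$, and $|(J/Q)'|\lesssim|H|/R$. Averaging over an end piece of length $R_i$ and using~\eqref{eq:junc}, we find
\begin{equation}\label{eq:pk}
|p_i(y)-c_y|+|\kappa_y-c_y|\lesssim R^{-1/2}\bigl(\|\nabla c\|_{\Omega_y^+}+\|H\|_{\Lambda(y)}\bigr),
\end{equation}
where $\Lambda(y)$ is the union of the edges at $y$. Together with~\eqref{eq:proj2}, this shows that
\begin{equation}\label{eq:pPi}
\|p-\Pi_vc\|_\Lambda^2+\sum_yR\,|\kappa_y-\Pi_vc(y)|^2\lesssim N^2 .
\end{equation}
Put $\mathcal R_i=\int_{\Lambda_i}(Qp-Ap'-J)\psi'$. On each edge,
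\[
-\int_{\Lambda_i}J\psi'=\int_{\Lambda_i}\Psi(p'-Up)+\mathcal R_i=\int_{\Lambda_i}hp+\Psi p\,\Big|_0^{L_i}+\mathcal R_i .
\]
Insert this into~\eqref{eq:J} and use~\eqref{eq:Psinode}:
\begin{multline}\label{eq:identity}
a_v(c,E\psi)=(h,p)_\Lambda+\sum_yh_y\kappa_y+\sumout Qg\avg c_b\\
+\sum_{(i,y)}\nu_i\Psi_i(y)\bigl(p_i(y)-\kappa_y\bigr)+\sum_i\mathcal R_i .
\end{multline}
By~\eqref{eq:pPi} and~\eqref{eq:vdual}, the first three terms equal $\hat a_v(\Pi_vc,\psi)+\sumout Qg(\avg c_b-\Pi_vc)+O(\delta N\hat N)$.

\emph{Step III.} It remains to show that the last two sums in~\eqref{eq:identity} are $O(\delta N\hat N)$. For the regular ends, this follows from~\eqref{eq:Psi} and~\eqref{eq:pk}. For the singular ends, by~\eqref{eq:Psi} it suffices that
\[
\sum_{\text{singular}}(R_i+Q_i)|p_i(y)-\kappa_y|^2\lesssim\delta^2N^2 .
\]
The fast vessels are covered by the third sum in~\eqref{eq:tree}. The slow ones are covered by~\eqref{eq:pk}, \eqref{eq:H} and the first sum in~\eqref{eq:tree}.

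On a fast vessel, $\mathcal R_i=-Q_i^{-1}(H,\Psi)_{\Lambda_i}$. Thus $|\mathcal R_i|\le\|H\|_{\Lambda_i}\|\Psi/R_i\|_{\Lambda_i}$, and these terms sum to $O(\delta^2N\hat N)$. On a slow vessel,
\[
\mathcal R_i=\int_{\Lambda_i}\Psi\bigl(\avg{\partial_\tau c}-\avg c'\bigr)+\int_{\Lambda_i}U\Psi\bigl(\avg c-\avg c_b\bigr).
\]
The first integrals sum to $O(\epsilon N\hat N)$ by~\eqref{eq:comm}. If the upstream end is regular, the second is bounded by~\eqref{eq:odec} and~\eqref{eq:Psi}. If it is singular, we split the integral at $L_i/2$, and the same argument applies on the downstream half. On the upstream half we apply~\eqref{eq:odec} with $\varphi=c-Ek_i$, for which $\avg\varphi-\avg\varphi_b=\avg c-\avg c_b$. Since $Q_i<R_i$, the second bound in~\eqref{eq:Psi} and the second sum in~\eqref{eq:tree} give a total of $O(\delta N\hat N)$.
\end{proof}

\section{Bounds for the modelling error}\label{sec:error}

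\subsection{Consistency of the coupled model}

\begin{prop}[Consistency]\label{prop:cons}
At a fixed time, let $c\in V$ and $\psi\in\hat V$ satisfy
\begin{alignat*}{2}
a(c,\varphi)&=(F,\varphi)+\sumin Q\,\cin\avg{\varphi_v}_b&&\quad\forall\varphi\in V,\\
\hat a(\varphi,\psi)&=(G,\varphi)_\wedge+(\xi PG_\Gamma,[\varphi])_\Lambda+\sumout Qg\,\varphi_v&&\quad\forall\varphi\in\hat V .
\end{alignat*}
Then $\mathcal C=a(c,E\psi)-\hat a(\Pi c,\psi)-\sumout Qg(\avg{c_v}_b-\Pi_vc_v)$ satisfies
\[
|\mathcal C|\lesssim\delta\bigl(\|c\|_V+\delta\|F\|\bigr)\bigl(\|\psi\|_{\hat V}+\|G_\Gamma\|_{\xi P}+\delta\|G\|_\wedge\bigr).
\]
\end{prop}

\begin{proof}
Call the two brackets $N_1$ and $N_2$. Let $z=c_v-E\Pi_vc_v$ and $\hat q=\xi P([\psi]-G_\Gamma)$. By~\eqref{eq:small}, $\|\hat q\|_\Lambda\lesssim\delta^2N_2$. We compare the parts of $a$ and $\hat a$ in turn.

\emph{Through-flow and diffusion in the vessels.} The function $c_v$ satisfies~\eqref{eq:vprimal} with sources $F_v-\bm v_v\cdot\nabla c_v$ and $q=\xi[c]$. So $N\lesssim N_1$ by~\eqref{eq:small}. The function $\psi_v$ satisfies~\eqref{eq:vdual} with
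\[
h=AG_v-\hat q+(Q^v\psi_v)',\qquad h_y=-\sum_i\nu_iQ^v_i(y)\,\psi_v(y).
\]
By (V3) and the divergence theorem, $|Q^v|+|(Q^v)'|\lesssim R^2$. So $\hat N\lesssim N_2$ by~\eqref{eq:small} and~\eqref{eq:nodemass}. Proposition~\ref{prop:recip} bounds this part of $\mathcal C$, including the outlet sum.

\emph{Pulsatile flow.} By~\eqref{eq:coarea}, the difference of these terms is
\[
(\bm v_v\cdot\nabla z,E\psi_v)_{\Omega_v}=-(z,\nabla\cdot(\bm v_vE\psi_v))_{\Omega_v}+(z\,\bm v_v\cdot\bm n,E\psi_v)_\Sigma .
\]
It is $O(\delta N_1N_2)$ by~\eqref{eq:proj1} and~\eqref{eq:nodemass}.

\emph{Surroundings.} The difference is $-a_B(\mathcal Ec_s,\psi_s)$. Lemma~\ref{lem:holes} applies to $\psi_s$ with $G_1=G_s+\nabla\cdot(\bm v_s\psi_s)-\sigma\psi_s$. It gives $\|\psi_s\|_B+\|\nabla\psi_s\|_B\lesssim\delta N_2$, and (G4) bounds the other factor.

\emph{Vessel walls.} On $\Gamma_i$ we have
\[
[c]=[\Pi c]+z-(c_s-\overline{c_s}),\qquad [E\psi]=[\psi]-(\psi_s-\overline{\psi_s}).
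\]
By~\eqref{eq:proj1}, and by~\eqref{eq:poin} for $\mathcal Ec_s$ and $\psi_s$ on the solid tubes,
\begin{equation}\label{eq:wall}
\sum_i\|\xi^{1/2}([c]-[\Pi c])\|^2_{\Gamma_i}\lesssim\delta^4\|c\|_V^2,\qquad
\sum_i\|\xi^{1/2}([E\psi]-[\psi])\|^2_{\Gamma_i}\lesssim\delta^4\|\psi\|_{\hat V}^2 .
\end{equation}
The area of $\Gamma_i$ per unit length is $P(1+O(\epsilon))$. So these walls contribute $O(\delta^2N_1N_2)$.

\emph{Junction walls.} These have no counterpart in $\hat a$, and we must show that $\sum_y\|\xi^{1/2}[E\psi]\|_{\Gamma_y}^2\lesssim\delta^2N_2^2$. Let $i$ be the most permeable vessel at $y$. On $\Lambda_i$, let $\zeta$ be $\psi_v$ minus the mean of $\psi_s$ over the solid disc. By~\eqref{eq:junc} on $B_y^+$ and~\eqref{eq:trace1d},
\[
\|\xi^{1/2}[E\psi]\|^2_{\Gamma_y}\lesssim\xi_iR_i\bigl(\|\nabla\psi_s\|^2_{B_y^+}+\delta^2\|\zeta\|^2_{\Lambda_i}+\delta^{-2}\|R_i\zeta'\|^2_{\Lambda_i}\bigr).
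\]
By Lemma~\ref{lem:local}, $\|\zeta-[\psi]\|_{\Lambda_i}+\|R_i\zeta'\|_{\Lambda_i}\lesssim\|\nabla\psi_s\|_{B_i}+\|R_i\psi_v'\|_{\Lambda_i}$. Summing over $y$ and using $\xi_iR_i\le\delta^4$ gives the claim.
\end{proof}

\subsection{The time-dependent modelling error}

In physical units, we measure the error and the data at a given time by
\begin{equation}\label{eq:errdef}
\begin{aligned}
\mathsf e^2&=\frac1T\|c-E\hat c\|^2+\sum_i\|\xi^{1/2}([c]-[\hat c])\|_{\Gamma_i}^2+\sumout Q\,|\avg{c_v}_b-\hat c_v|^2,\\
\mathsf n(f,\cin)^2&=T\|f_v\|^2_{\Omega_v}+T\|f_s\|^2_\Omega+\sumin Q\,|\cin|^2 .
\end{aligned}
\end{equation}
The three parts of $\mathsf e$ are the errors in the concentrations, in the wall exchange and in the outflow.

\begin{theorem}[Modelling error at arbitrary P\'eclet number]\label{thm:main}
There are constants $K,\gamma,\delta_0>0$, depending only on $M$, with the following property. Let Assumptions~\ref{as:geo} and~\ref{as:vel} hold, and let $\delta\le\delta_0$ in~\eqref{eq:delta}. Let $c$ and $\hat c$ solve~\eqref{eq:full} and~\eqref{eq:red}, with data that are $H^1$ in time and with $\cin(0)=0$. Then
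\begin{equation}\label{eq:main}
\int_0^T\mathsf e^2\,\mathrm dt\le K\delta^2\int_0^T\bigl(\mathsf n(f,\cin)^2+T^2\,\mathsf n(\dot f,\partial_t\cin)^2\bigr)\,\mathrm dt .
\end{equation}
In particular, if no vessel is critical, then neither $K$ nor $\delta$ depends on the size of $\bm b$.
\end{theorem}

We make three comments before the proof. First, \eqref{eq:main} is a relative estimate in the operator sense. The solution itself obeys the same bound with $\delta=1$, and in general no better one: a vessel that transmits a fixed fraction of its inflow already has an outflow term comparable to $\mathsf n^2$. For one vessel at moderate speed and with data spread over the tissue, \eqref{eq:main} does not improve on the power of the radius in~\cite{MZKR}.

Second, a network of arterial trees, capillaries and venous trees has no critical vessel. With anastomoses, the condition $\Gz\ll1$ allows P\'eclet numbers $UL/D_v\ll(L/R)^2$ in the critical vessels. This is far beyond the value $L/R$ at which Taylor dispersion overtakes axial diffusion.

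Third, for steady flow in a rigid network with $\bm v=0$ and $\sigma=0$, the constant $K$ is also independent of $T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T=D_v=1$, and let $\mathcal N^2$ be the integral on the right of~\eqref{eq:main}. Continue the data to $[0,2]$ as constants in the reference frame. Proposition~\ref{prop:stab} gives
\begin{equation}\label{eq:apriori}
\|c\|_{H^1(0,2;V)}+\|\hat c\|_{H^1(0,2;\hat V)}\lesssim\mathcal N .
\end{equation}

\emph{Step I.} Let $e_0=\Pi c-\hat c$ and $e_1=[e_0]$, and let $e_2=\avg{c_v}_b-\hat c_v$ at the outlets. With $\theta(t)=\min(1,2-t)$, set
\begin{align*}
\mathsf E^2&=\int_0^2\theta\Bigl(\|e_0\|_\wedge^2+\|e_1\|_{\xi P}^2+\sumout Qe_2^2\Bigr),\\
\ell(\varphi)&=\theta\Bigl((e_0,\varphi)_\wedge+(\xi Pe_1,[\varphi])_\Lambda+\sumout Qe_2\varphi_v\Bigr).
\end{align*}
Let $\psi$ solve~\eqref{eq:dual}. The map $\Pi$ and the perimeter average commute with the material derivative, and so does $\avg\cdot_b$ by (V2). Hence Lemma~\ref{lem:proj}, Jensen's inequality and~\eqref{eq:apriori} give $\|\ell\|_{H^1(0,2;\hat V')}\lesssim\mathcal N$. Also $\|\ell\|_{L^2(0,2;\hat V')}\lesssim\mathsf E$ and $\ell(2)=0$. By Proposition~\ref{prop:stab},
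\begin{equation}\label{eq:psibound}
\|\psi\|_{L^2(0,2;\hat V)}\lesssim\mathsf E\lesssim\mathcal N,\qquad\|\dot\psi\|_{L^2(0,2;\hat V)}\lesssim\mathcal N .
\end{equation}

\emph{Step II.} For almost every $t$, Proposition~\ref{prop:cons} applies with $F=f-\dot c$, $G_\Gamma=\theta e_1$ and $g=\theta e_2$. The source $G$ is $\theta e_0+\dot\psi$ plus a bounded multiple of $\psi$. By~\eqref{eq:apriori} and~\eqref{eq:psibound},
\begin{equation}\label{eq:Cint}
\int_0^2|\mathcal C|\lesssim\delta\,\mathcal N(\mathsf E+\delta\mathcal N).
\end{equation}
Test~\eqref{eq:dual} with $e_0$, which vanishes at $t=0$. This gives
\[
\mathsf E^2=\int_0^2(\dot e_0,\psi)_\wedge+\hat a(e_0,\psi)+\sumout Qg\,(\avg{c_v}_b-\Pi_vc_v).
\]
Now use~\eqref{eq:red} tested with $\psi$ and~\eqref{eq:full} tested with $E\psi$. The inlet terms cancel, and
\[
\mathsf E^2=\int_0^2\bigl\{(\Pi\dot c,\psi)_\wedge-(\dot c,E\psi)\bigr\}+\bigl\{(f,E\psi)-(\hat f,\psi)_\wedge\bigr\}-\mathcal C .
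\]
By Lemma~\ref{lem:mass} and~\eqref{eq:apriori}--\eqref{eq:Cint}, $\mathsf E^2\lesssim\delta\mathcal N\mathsf E+\delta^2\mathcal N^2$. Hence $\mathsf E\lesssim\delta\mathcal N$.

\emph{Step III.} We have $c-E\hat c=(c_v-E\Pi_vc_v,0)+Ee_0$. By~\eqref{eq:proj1}, \eqref{eq:nodemass} and~\eqref{eq:wall},
\begin{equation}\label{eq:last}
\mathsf e^2\lesssim\|e_0\|_\wedge^2+\|e_1\|_{\xi P}^2+\sumout Qe_2^2+\delta^2\bigl(\|c\|_V^2+\|\hat c\|_{\hat V}^2\bigr).
\end{equation}
Integration over $(0,1)$ completes the proof.
\end{proof}

\subsection{Steady states and clearance}

Consider a rigid network and a steady flow, with $\bm v=0$ and $\sigma=0$. Assume that every connected component of the network has an inlet or a permeable vessel. Then $a(\varphi,\varphi)$ and $\hat a(\varphi,\varphi)$ vanish only for $\varphi=0$, and both forms are coercive by compactness.

The steady solution with source $f$ and $\cin=0$ is the time integral of the concentration that starts from the initial distribution $f$. The $L^2$ operator norm of $f\mapsto c$ is therefore a \emph{clearance time} of the 3D-3D model. We define the clearance time of the 3D-1D model in the same way, using $\|\cdot\|_\wedge$.

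\begin{theorem}[Steady modelling error]\label{thm:steady}
In this setting, let Assumption~\ref{as:geo} and (V1) hold, and let $T$ be the larger of the two clearance times. If $\delta\le\delta_0$, the steady solutions satisfy
\[
\mathsf e\le K\delta\,\mathsf n(f,\cin),
\]
where $K$ depends only on $M$.
\end{theorem}

Thus the two solution operators differ by at most $K\delta$ times the larger of their norms, however much the flow shortens the clearance time.

\begin{proof}
Take $T=D_v=1$. A source $f$ produces a solution with $\|c\|\le\|f\|$ and $a(c,c)\le\|f\|^2$, and the same is true for the adjoint problem. A load with $|\ell(\varphi)|\le a(\varphi,\varphi)^{1/2}$ produces a solution with $a(c,c)\le1$. If $\varphi$ is the adjoint solution with source $c$, then $\|c\|^2=\ell(\varphi)\le\|c\|$, so that $\|c\|\le1$ too. The same holds for $\hat a$ and its adjoint. Hence $\|c\|_V+\|\hat c\|_{\hat V}\lesssim\mathsf n$.

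Define $e_0,e_1,e_2,\ell$ and $\mathsf E$ as in the previous proof, with $\theta=1$ and without the time integral. Let $\hat a(\cdot,\psi)=\ell$. Then $\|\psi\|_{\hat V}\lesssim\mathsf E$ by the above. Proposition~\ref{prop:cons} with $F=f$ and $G=e_0$, and Lemma~\ref{lem:mass}, give
\[
\mathsf E^2=(f,E\psi)-(\hat f,\psi)_\wedge-\mathcal C\lesssim\delta\,\mathsf n\,\mathsf E .
\]
Conclude by~\eqref{eq:last}.
\end{proof}

\section{An example of incomplete mixing}\label{sec:example}

Instant mixing is known to fail at crossings with two inflows and two outflows~\cite{BNS}. A critical vessel acts as an elongated crossing. The following example shows that the last term in~\eqref{eq:delta} has the right form.

\begin{theorem}[Sharpness of the Graetz condition]\label{thm:sharp}
There are absolute constants $M$ and $K$ with the following property. For every $G_0>0$ there is a family of steady problems as in Theorem~\ref{thm:steady}, with $\Gz=G_0$, $\Bi=0$ and $\epsilon,\Fo\to0$, for which
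\[
\mathsf e\ge K^{-1}e^{-K/\Gz}\,\mathsf n(f,\cin)>0 .
\]
\end{theorem}

\begin{proof}
Let $D_v=D_s=1$, $\xi=0$, $f=0$ and $\Omega=(-1,4)\times(-1,1)^2$. For small $\rho$, let $\omega_\pm$ be the discs of radius $\rho$ centered at $(\pm2\rho,0)$ in the $(x_2,x_3)$-plane. Let $\omega_0$ be the disc of radius $4\rho$ centered at the origin. The network consists of two inlet vessels $(0,1)\times\omega_\pm$, two outlet vessels $(2+\rho,3)\times\omega_\pm$, and the cylinder $(1,2+\rho)\times\omega_0$. The two end pieces of length $\rho$ of this cylinder are the junctions, and the rest is the only critical vessel.

Let $\bm b=(u(x_2,x_3),0,0)$, where $u$ is the Poiseuille profile with flow rate $Q_*=G_0(1-\rho)/2$ in each of $\omega_\pm$, and zero elsewhere. After dilation by $1/\rho$, the local shapes do not depend on $\rho$. So Assumption~\ref{as:geo} and (V1) hold with $\epsilon=8\rho$ and an absolute $M$. We have $\Gz=G_0$. Also $\Fo\to0$, because $T$ is at least the inverse of the first Dirichlet eigenvalue of $\Omega$. Prescribe $\cin=\pm1$ on $\omega_\pm$, so that $\mathsf n^2=2Q_*$.

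By uniqueness, both solutions are odd under $x_2\mapsto-x_2$. So $\hat c_v$ vanishes on the critical vessel, and hence on the outlet vessels. Testing~\eqref{eq:full} with $\min(c_v,0)$, restricted to $\{x_2>0\}$, shows that $c_v\ge0$ there.

Let $\omega$ be the disc of radius $\rho/2$ concentric with $\omega_+$. On it, $u\ge u_0=3Q_*/(2\pi\rho^2)$. Let $\chi>0$ be its first Dirichlet eigenfunction, with $\max\chi=1$ and eigenvalue $\lambda$. Put $\vartheta=\lambda/u_0$. Then $\vartheta\le K/G_0$, and $\vartheta\le u_0$ for small $\rho$. On $Z=(0,3)\times\omega$, the function $\underline c=\frac12e^{-\vartheta x_1}\chi$ satisfies
\[
u\,\partial_1\underline c-\Delta\underline c=(\lambda-u\vartheta-\vartheta^2)\underline c\le0 .
\]
Moreover $u\underline c-\partial_1\underline c\le u$ at $x_1=0$, $\partial_1\underline c\le0$ at $x_1=3$, and $\underline c=0\le c_v$ on the lateral boundary of $Z$. Extend $\underline c$ and $\varphi=\max(\underline c-c_v,0)$ by zero outside $Z$. These inequalities give $a_v(\varphi,\varphi)=a_v(\underline c-c_v,\varphi)\le0$. Hence $c_v\ge\underline c$ in $Z$.

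At the outlet $\{3\}\times\omega_+$ we thus have $\avg{c_v}_b\ge K^{-1}e^{-3\vartheta}$, while $\hat c_v=0$. The outflow term of $\mathsf e$ gives the claim.
\end{proof}

\section{Conclusions and outlook}\label{sec:conclusion}

The standard 3D-1D transport model does not need the hypothesis from which it is usually derived. On slender networks with small Biot number, it is accurate at any flow speed and for any number of vessels, provided that streams which have merged can mix before they are split again. This criterion can be checked from the graph and the flow rates alone. It cannot be dropped within the class of flows considered here.

Several questions remain open. We do not claim that the three algebraic exponents in~\eqref{eq:delta} are optimal. Biot numbers of order one, as for oxygen, are not covered, and the time-dependent estimate assumes a solute-free initial state. Condition (V2) is used only to bound time derivatives, but it excludes large flows that reverse or whose splitting ratios vary in time. For strong oscillatory flow we expect that a dispersion term must be added to the model. Finally, since Proposition~\ref{prop:recip} treats the wall flux as an arbitrary source, it should also be useful for the 3D-1D-1D model of~\cite{MZKR}.

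\end{document}
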